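# Sharp limits on the number of machines in distributed Gaussian process regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadji, Hesslink and Szabó proved that two distributed Gaussian process posteriors contract at the optimal rate. In their examples the truth must be sufficiently smooth, and the number m of machines must be below a power of N smaller than √N. We remove the remainder term in their main theorem under the condition that each machine has at least a constant multiple of log det(I+NT/σ²) observations, where T is the prior covariance. For Matérn priors of any smoothness β>0 in any dimension d, the minimax rate holds if and only if m=O(N^{2β/(2β+d)}). We also obtain the leading constant of the risk and coverage for both methods. For stationary priors on the torus, we obtain the rate and coverage for every m. Approximation of the full posterior in total variation has a second sharp threshold, m=o(N^{(2β−d)/(2β+d)}).

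## 1. Setting

We observe $Y_i=f_0(X_i)+\varepsilon_i$, $i\le N$. The $X_i$ are i.i.d. with law $P$, and the $\varepsilon_i$ are i.i.d. $\mathcal N(0,\sigma^2)$ and independent of the design. The noise level $\sigma$ is fixed, and $f_0\in L^2=L^2(P)$. The prior is a centred Gaussian process with bounded kernel
$$K(x,x')=\sum_j\mu_j\psi_j(x)\psi_j(x'),$$
where $\mu_j>0$ and $(\psi_j)$ is an orthonormal basis of $L^2$. Its reproducing kernel Hilbert space is $\mathcal H$. We write $\|\cdot\|$ for the $L^2$ norm and the operator norm. Put
$$\lambda=\sigma^2/N,\qquad \phi(x)=\sum_j\sqrt{\mu_j}\,\psi_j(x)\psi_j,\qquad T=E\,\phi(X)\otimes\phi(X)=\sum_j\mu_j\psi_j\otimes\psi_j .$$

The data are split into $m$ blocks of size $n=N/m\ge2$, and $\operatorname{avg}_k$ denotes the average over blocks. With sums over block $k$, let $\hat T_k=n^{-1}\sum_i\phi(X_i)\otimes\phi(X_i)$ and
$$\hat f_k=T^{1/2}(\hat T_k+\lambda)^{-1}\frac1n\sum_iY_i\phi(X_i),\qquad C_k=\lambda T^{1/2}(\hat T_k+\lambda)^{-1}T^{1/2}.$$
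Both methods of [1] have mean $\bar f=\operatorname{avg}_k\hat f_k$.

- **Method I** averages independent draws from the local posteriors for the prior kernel $mK$. It gives $\Pi^{I}=\mathcal N(\bar f,C^I)$ with $C^I=\operatorname{avg}_kC_k$.
- **Method II** takes the 2-Wasserstein barycentre $\Pi^{II}=\mathcal N(\bar f,C^{II})$ of the laws $\mathcal N(\hat f_k,C_k)$. The barycentre exists and is Gaussian [14].

Below, $\Pi$ is either of these, and $r$ is defined by $\Pi(\|f-\bar f\|\le r)=1-\gamma$ for a fixed $\gamma\in(0,1)$. The case $m=1$ is the full posterior $\Pi^*$, with mean $f^*$.

Let $V=T(T+\lambda)^{-1}$, with eigenvalues $\nu_j$, and set
$$b=(I-V)f_0,\qquad \mathcal R=\|b\|^2+\lambda\operatorname{tr}V^2 .$$
For $t>0$ define
$$D(t)=\sum_j\frac{\mu_j}{\mu_j+t},\qquad L(t)=\sup_x\sum_j\frac{\mu_j\psi_j(x)^2}{\mu_j+t},\qquad \Gamma(t)=\frac1{\ln2}\int_t^\infty L(u)\frac{du}u ,$$
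and write $D=D(\lambda)$, $L=L(\lambda)$. Always $D(t)\le L(t)$. If $|\psi_j|\le C_\psi$ for all $j$, as assumed in [1], then
$$\Gamma(t)\le C_\psi^2\log_2\det(I+T/t).$$

**Examples.** Fix $\beta,B>0$ and $d\ge1$. Put $\kappa=d/(2\beta+d)$ and $J=\lambda^{-\kappa}$. Then $\lambda J=J^{-2\beta/d}\asymp N^{-2\beta/(2\beta+d)}$ is the squared minimax rate.

- **(P)** $\mu_j\asymp j^{-1-2\beta/d}$ and $L(t)\lesssim t^{-\kappa}$. The function class is $\Theta=\{f:\sum_j j^{2\beta/d}f_j^2\le B^2\}$.
- **(T)** The indices are $j\in\mathbb N^d$, $|\psi_j|\le C_\psi$, and $\mu_j\asymp(j_1\cdots j_d)^{-1-2\beta/d}$. The class is $\Theta=\{f:\sum_j|j|^{2\beta}f_j^2\le B^2\}$.
- **(E)** As (T), but $\mu_j\asymp e^{-a|j|_1}$ with $a=J^{-1/d}\ln(1/\lambda)$.

Families (T) and (E) are the two examples of [1]. Family (P) contains the Matérn kernel of smoothness $\beta$ on $[0,1]^d$, for any design density bounded above and below. In that case $\mathcal H=H^{\beta+d/2}$, and $\Theta$ is equivalent to a ball of $H^\beta$. The bound on
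$$L(t)=\sup_{g\in\mathcal H}\frac{\|g\|_\infty^2}{\|g\|^2+t\|g\|_{\mathcal H}^2}$$
follows from the Gagliardo–Nirenberg inequality $\|g\|_\infty\lesssim\|g\|^{1-\kappa}\|g\|_{\mathcal H}^{\kappa}$.

## 2. Previous results

The main theorem of Hadji, Hesslink and Szabó [1, Theorem 3.2] gives $E\|\bar f-f_0\|^2\lesssim\mathcal R+\delta_N$, and contraction at squared rate $\|b\|^2+\lambda D+\delta_N$. Here
$$\delta_N=\inf\Big\{N\operatorname{tr}V^2\sum_{j\notin\mathcal I}\mu_j:\ |\mathcal I|\le \frac{n}{m\operatorname{tr}V^2}\Big\}.$$
Their coverage theorem concerns Method I and inflates the radius by a diverging factor. Controlling $\delta_N$ leads to the following restrictions.

| Prior | Range in [1] | This paper, for every $\beta>0$ |
|---|---|---|
| (T) | $\beta\ge3d/2$, $m=o(N^{(2\beta-3d)/(4\beta)})$ | $m=O(N^{2\beta/(2\beta+d)}/\ln^{d-1}N)$ |
| (E) | $\beta\ge d/2$, $m=o(N^{(2\beta-d)/(4\beta+2d)})$ | $m\le cN^{2\beta/(2\beta+d)}/\ln N$ |

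More is known for averaged kernel ridge estimators when the truth lies in a reproducing kernel Hilbert space of smoothness $\beta$.

- Zhang, Duchi and Wainwright [2] allow $m\lesssim N^{(2\beta-1)/(2\beta+1)}/\ln N$ for $d=1$.
- Shang and Cheng [3] find the threshold $N^{2\beta/(2\beta+1)}$ for univariate splines with equispaced design.
- For random design, Liu, Shang and Cheng [4] reach $m=o(N^{2\beta/(2\beta+1)}/\ln N)$ for univariate splines. For bivariate thin-plate splines their range is smaller than $N^{2\beta/(2\beta+d)}$ by a power of $N$.

Lin and Cevher [5] allow truths outside $\mathcal H$. For $f_0\in T^\zeta L^2$ and $D(t)\lesssim t^{-\kappa}$, their optimal rates for distributed methods require $2\zeta+\kappa>1$. In (P) we have exactly $2\zeta+\kappa=1$.

Other Bayesian results concern rescaled priors [6, 7], the white noise model [8], or spatial rather than random splitting [9]. To our knowledge, none of the following was known for random splitting: the threshold without logarithmic loss, coverage up to and beyond it, or the total variation threshold.

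## 3. Results

Define the reference law
$$\Pi^\circ=\mathcal N(f^\circ,\lambda V),\qquad f^\circ=Vf_0+\frac1N\sum_{i\le N}\varepsilon_i\sum_j\nu_j\psi_j(X_i)\psi_j .$$
It does not depend on $m$, and $E\|f^\circ-f_0\|^2=\mathcal R$.

**Theorem 1.** Let $\rho\ge1$ satisfy $\eta:=\Gamma(\rho\lambda)/n\le1/100$, and put $\theta=\rho/(1-\eta)-1$. For both methods and every $f_0\in L^2$,
$$E\,W_2^2(\Pi,\Pi^\circ)\le\Big[\theta(5+2\theta)+144\rho^3\eta\,\frac{n^{42\eta}}m\Big]\mathcal R. \tag{1}$$
Suppose also that, for some $\omega\in(0,1]$,
$$\Gamma(\lambda)\le N^{1-\omega},\qquad\eta\le\omega/100 .\tag{H}$$
Then $n^{42\eta}/m\le C_\omega$, and
$$E\|\bar f-f_0\|^2\le C_{\omega,\rho}\mathcal R,\qquad E\int\|f-f_0\|^2d\Pi\le C_{\omega,\rho}(\|b\|^2+\lambda D).\tag{2}$$
If moreover $\rho=1$, so that $\eta=m\Gamma(\lambda)/N$, then
$$E\,W_2^2(\Pi,\Pi^*)\le C_\omega\,\eta\,\mathcal R,\qquad E\|\bar f-f_0\|^2=(1+O_\omega(\sqrt\eta))\,\mathcal R.\tag{3}$$

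By Markov's inequality, (2) gives the main theorem of [1] with $\delta_N$ deleted. Stationarity and bounded eigenfunctions are not needed.

The hypothesis is also weaker than negligibility of $\delta_N$. Suppose that $|\psi_j|\le C_\psi$, $\|T\|=O(1)$, $\delta_N=O(1)$, and $\operatorname{tr}V^2$ grows like a power of $N$. Splitting the log-determinant over $\mathcal I$ and its complement gives $\Gamma(\lambda)/n\lesssim\ln N/\operatorname{tr}V^2$, so (H) holds for large $N$.

**Corollary 2 (sharp thresholds).** Let $\mathcal E_m=\sup_{f_0\in\Theta}E\int\|f-f_0\|^2d\Pi$. For every $\beta>0$ and both methods, as $N\to\infty$:

1. Under (P), $\mathcal E_m=O(\lambda J)$ if and only if $m=O(N/J)$. The same holds for the maximal risk of $\bar f$.
2. Under (T), $\mathcal E_m=O(\lambda J\ln^{d-1}N)$, the rate in [1], if and only if $m=O(N/(J\ln^{d-1}N))$.
3. Under (E), $\mathcal E_m=O(\lambda J)$ if $m\le cN/(J\ln N)$. This order cannot be improved over the family: for the Walsh basis, $m\ge CN/(J\ln N)$ implies $\mathcal E_m\gtrsim N^{1/4}\lambda J$.

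**Theorem 3 (coverage).** Let $K,f_0,m$ depend on $N$. Suppose that $D\to\infty$, that $\Gamma(\lambda)\le N^{1-\omega}$ for a fixed $\omega>0$, and that $m\Gamma(\lambda)/N\to0$. For both methods,
$$r^2=(1+o_P(1))\lambda D,\qquad\|\bar f-f_0\|^2=\mathcal R+o_P(\mathcal R+\lambda D).$$
Hence, for fixed $\Lambda>0$, the coverage $\Pr(\|\bar f-f_0\|\le\Lambda r)$ tends to one if $\limsup\mathcal R/(\lambda D)<\Lambda^2$. It tends to zero if $\liminf\mathcal R/(\lambda D)>\Lambda^2$.

In particular, under (P) with $m=o(N/J)$, the uninflated ball ($\Lambda=1$) covers each fixed $f_0\in\Theta$ with probability tending to one.

**Theorem 4 (every number of machines).** Assume (P), with $P$ uniform on the torus and $K$ translation invariant. For both methods, uniformly in large $N$ and all $m\le N/2$,
$$\sup_{f_0\in\Theta}E\|\bar f-f_0\|^2\asymp\mathcal E_m\asymp N^{-2\beta/(2\beta+d)}+(m/N)^{2\beta/d},$$
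$$\inf_{f_0\in\Theta}\Pr(\|\bar f-f_0\|\le\Lambda r)\ge1-C/\Lambda^2\quad\text{for all }\Lambda>0 .$$

Thus too many machines slow the rate, but the credible balls widen accordingly.

**Theorem 5 (total variation).** Assume (P), $f_0\in\Theta$, $m\ge2$ and $n/(J\ln J)\to\infty$.

1. $\|\bar f-f^*\|^2$ has exact order $\lambda J^2/n\asymp\eta\mathcal R$ in probability, where $\eta=\Gamma(\lambda)/n$. So the first bound in (3) is sharp.
2. $\mathrm{TV}(\Pi^I,\Pi^*)\to0$ in probability if and only if $m=o(N/J^2)$.
3. If $mJ^2/N\to\infty$, then $\mathrm{TV}(\Pi,\Pi^*)\to1$ in probability for both methods.

Here $N/J^2\asymp N^{(2\beta-d)/(2\beta+d)}$. For $\beta<d/2$, two machines already give a posterior that is asymptotically singular to the full one.

## 4. The expected resolvent

The usual analysis shows that $\hat T_k+\lambda$ is comparable to $T+\lambda$ with high probability, which costs a logarithm. We bound the expected inverse directly. The block index is dropped when only one block is involved.

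**Lemma 6.** If $\eta=\Gamma(t)/n<1$, then
$$E(\hat T+t)^{-1}\preceq\big((1-\eta)T+t\big)^{-1}.$$

This is a rigorous operator version, up to a constant, of the heuristic "upper continuous" learning curve of Sollich and Halees [10]. A related iteration of Jensen's inequality is used for adaptively sampled points in [11, 12].

*Proof.* Put $s=nt$ and
$$G_l=\Big(I+s^{-1}\sum_{i\le l}\phi(X_i)\otimes\phi(X_i)\Big)^{-1},\qquad\bar G_l=EG_l .$$
Since $K$ is bounded, $\bar G_l$ has a bounded inverse. Define
$$v(a)=\sup_x\langle\phi(x),(I+aT)^{-1}\phi(x)\rangle,\qquad a_0=0,\qquad h_l=\frac1{s+v(a_l)},\qquad a_{l+1}=a_l+h_l .$$

We prove $\bar G_l\preceq(I+a_lT)^{-1}$ by induction. It holds for $l=0$. By the Sherman–Morrison formula and independence, for $g\in L^2$,
$$\langle g,(\bar G_l-\bar G_{l+1})g\rangle=\int E\frac{\langle g,G_l\phi(x)\rangle^2}{s+\langle\phi(x),G_l\phi(x)\rangle}\,dP(x).$$
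For each fixed $x$, apply the Cauchy–Schwarz inequality in the form $E(U^2/Z)\ge(EU)^2/EZ$. By the induction hypothesis, the expected denominator is at most $1/h_l$. Integrating over $x$ gives
$$\bar G_{l+1}\preceq\bar G_l-h_l\bar G_lT\bar G_l\preceq(\bar G_l^{-1}+h_lT)^{-1}\preceq(I+a_{l+1}T)^{-1}.$$
The middle step is $I-A\preceq(I+A)^{-1}$ for $A=h_l\bar G_l^{1/2}T\bar G_l^{1/2}$.

It remains to bound $a_n$ from below. A supremum dominates an average, so $v(a)\ge\mu_j/(1+a\mu_j)$ for every $j$. For $u\ge0$ it follows that
$$1+(a+u)\mu_j\le(1+a\mu_j)(1+uv(a)),$$
and hence $v(a+u)\ge v(a)/(1+uv(a))$. Since $h_lv(a_l)\le1$,
$$\int_{a_l}^{a_{l+1}}v\ \ge\ \ln(1+h_lv(a_l))\ \ge\ (\ln2)\,h_lv(a_l)=(\ln2)(1-sh_l).$$
Now sum over $l<n$. We have $a_n\le n/s=1/t$, and $\int_0^{1/t}v=(\ln 2)\Gamma(t)$ because $v(a)=L(1/a)/a$. Therefore $n-sa_n\le\Gamma(t)$, that is, $a_n\ge(1-\eta)/t$. Since $G_n=t(\hat T+t)^{-1}$, the lemma follows. ∎

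Normalise by setting
$$z_i=(T+\lambda)^{-1/2}\phi(X_i),\qquad\hat V=\frac1n\sum_iz_i\otimes z_i,\qquad M=I-V+\hat V .$$
Then $M=(T+\lambda)^{-1/2}(\hat T+\lambda)(T+\lambda)^{-1/2}$. Also $\|z_i\|^2\le L$, $EM=I$ and $\hat V\preceq M$.

Take $\rho,\eta,\theta$ as in Theorem 1. Since $(\hat T+\lambda)^{-1}\preceq\rho(\hat T+\rho\lambda)^{-1}$, Lemma 6 gives
$$EM^{-1}\preceq(T+\lambda)\big(T/(1+\theta)+\lambda\big)^{-1}\preceq I+\theta V.$$
Because $EM=I$, this also controls fluctuations:
$$E\big(M^{-1/2}-M^{1/2}\big)^2=EM^{-1}-I\preceq\theta V.\tag{4}$$

We need one cruder estimate, for a variance term that will be divided by $m$.

**Lemma 7.** Let $\eta=\Gamma(\rho\lambda)/n\le1/100$. If $M'$ is defined like $M$ from $n'\ge n/3$ points, then $E\|M'^{-1}\|^2\le8\rho^2n^{42\eta}$.

*Proof.* We use the intrinsic-dimension Bernstein inequality [13, Theorem 7.7.1]. Let $Z$ be a sum of independent centred symmetric matrices of norm at most $R$, with $EZ^2\preceq\Sigma$. For $x\ge\|\Sigma\|^{1/2}+R/3$,
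$$\Pr(\lambda_{\max}(Z)\ge x)\le4\frac{\operatorname{tr}\Sigma}{\|\Sigma\|}\exp\Big(-\frac{x^2/2}{\|\Sigma\|+Rx/3}\Big).$$
Let $\hat T'$ be the empirical operator of the $n'$ points, and put $Z_s=(T+s)^{-1/2}(\hat T'-T)(T+s)^{-1/2}$. Apply the inequality to finite-dimensional compressions of $\pm Z_s$, with $R=L(s)/n'$ and $\Sigma=R\,T(T+s)^{-1}$, and pass to the limit. For $s\le\|T\|$ and $0<x\le1/2$ this gives
$$\Pr(\|Z_s\|>x)\le16D(s)\exp\Big(-\frac{2n'x^2}{5L(s)}\Big).\tag{5}$$
The restriction on $x$ holds if $n'x^2\ge2L(s)$. Otherwise the right side exceeds one, since $D(s)\ge1/2$.

Take $s=u\rho\lambda$ with $u\ge1$. The function $L(t)$ decreases and $tL(t)$ increases, so
$$L(s)(1+\ln u)\le(\ln2)\Gamma(\rho\lambda)=(\ln 2)\eta n.\tag{6}$$
If $\|Z_s\|\le1/2$, or if $s>\|T\|$, then $\hat T'+s\succeq(T+s)/2$. This implies $\hat T'+\lambda\succeq(T+\lambda)/(2\rho u)$. By (5) and (6),
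$$\Pr(\|M'^{-1}\|>2\rho u)\le nu^{-p},\qquad p=1/(21\eta)>4 .$$
Integrating the tail from $u=n^{1/p}$ gives $E\|M'^{-1}\|^2\le4\rho^2n^{2/p}(1+2/(p-2))$. ∎

## 5. Proof of Theorem 1

For one block, put
$$\xi=\frac1n\sum_ib(X_i)z_i-V^{1/2}b,\qquad\zeta=\frac1n\sum_i\varepsilon_iz_i .$$
Both are centred. We have $f_0(X_i)=\langle V^{1/2}f_0,z_i\rangle+b(X_i)$ almost surely, and $(I-V)V^{1/2}f_0=V^{1/2}b$. Hence
$$\hat f=Vf_0+V^{1/2}M^{-1}(\xi+\zeta),\qquad C=\lambda V^{1/2}M^{-1}V^{1/2}.\tag{7}$$
Since $f^\circ=Vf_0+V^{1/2}\operatorname{avg}_k\zeta_k$,
$$\bar f-f^\circ=V^{1/2}\operatorname{avg}_kM_k^{-1}\xi_k+V^{1/2}\operatorname{avg}_k(M_k^{-1}-I)\zeta_k .\tag{8}$$
The two terms are orthogonal in expectation, because the noise is centred given the design.

**The noise term.** Given the design, $\zeta$ has covariance $\sigma^2\hat V/n\preceq\sigma^2M/n$. By (4), the second term in (8) has second moment at most
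$$\lambda E\operatorname{tr}\big[V(M^{-1}-I)M(M^{-1}-I)\big]\le\theta\lambda\operatorname{tr}V^2 .\tag{9}$$

**The mean of the signal term.** Write $\|g\|_n^2=n^{-1}\sum_ig(X_i)^2$. From $\hat V\preceq M$ we get
$$\Big\|M^{-1/2}\frac1n\sum_ig(X_i)z_i\Big\|\le\|g\|_n .\tag{10}$$
Together with (4), this gives $E\|M^{-1/2}\xi\|^2\le(4+2\theta)\|b\|^2$. For a unit vector $g$, use $E\xi=0$, Cauchy–Schwarz and (4):
$$\langle g,EM^{-1}\xi\rangle^2=\big(E\langle(M^{-1/2}-M^{1/2})g,\,M^{-1/2}\xi\rangle\big)^2\le\theta(4+2\theta)\|b\|^2 .$$

**The variance of the signal term.** Split the block into two parts of sizes $n',n''\ge n/3$, with operators $M',M''$. Split the centred sum accordingly as $\xi=\xi'+\xi''$. Then $M\succeq M''/3$, and $M''$ is independent of $\xi'$. By Lemma 7,
$$E\|M^{-1}\xi'\|^2\le9E\|M''^{-1}\|^2\,E\|\xi'\|^2\le72\rho^2n^{42\eta}\,\frac{n'L\|b\|^2}{n^2}.$$
The symmetric bound holds for $\xi''$. By (6), $L\le\rho L(\rho\lambda)\le\rho\eta n$. Therefore $E\|M^{-1}\xi\|^2\le144\rho^3\eta n^{42\eta}\|b\|^2$. Independence of the blocks now gives
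$$E\|\operatorname{avg}_kM_k^{-1}\xi_k\|^2\le\Big[\theta(4+2\theta)+144\rho^3\eta\frac{n^{42\eta}}m\Big]\|b\|^2 .\tag{11}$$

**The covariances.** Let $P_k=\mathcal N(0,C_k)$ and $P^\circ=\mathcal N(0,\lambda V)$. Couple them by applying the Hilbert–Schmidt operators $\sqrt\lambda V^{1/2}M_k^{-1/2}$ and $\sqrt\lambda V^{1/2}$ to the same white noise. Since $(x^{-1/2}-1)^2\le(x^{-1/2}-x^{1/2})^2$ for $x>0$, (4) gives
$$EW_2^2(P_k,P^\circ)\le\theta\lambda\operatorname{tr}V^2 .$$
For Method I, sum independent optimal couplings and divide by $\sqrt m$. This shows
$$W_2^2(\mathcal N(0,C^I),P^\circ)\le\operatorname{avg}_kW_2^2(P_k,P^\circ).$$
For Method II, the triangle inequality and the minimality of the barycentre give the same bound with a factor 4. In both cases the covariance $C_\Pi$ of $\Pi$ satisfies
$$EW_2^2(\mathcal N(0,C_\Pi),P^\circ)\le4\theta\lambda\operatorname{tr}V^2 .\tag{12}$$
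The squared Wasserstein distance is the squared distance between the means plus that between the centred laws. So (9), (11) and (12) prove (1).

**Consequences.** Under (H), $m=\eta N/\Gamma(\rho\lambda)\ge\eta N^\omega$. If $\eta\le1/\ln N$, then $n^{42\eta}\le e^{42}$. Otherwise $n^{42\eta}/m\le N^{-0.58\omega}\ln N\le C_\omega$.

The hypotheses also hold with $m=1$, so (1) applies to $\Pi^*$. Statements (2) and (3) now follow from Minkowski's inequality and the identities
$$E\|f^\circ-f_0\|^2=\mathcal R,\qquad E\int\|f-f_0\|^2d\Pi^\circ=\mathcal R+\lambda D.\qquad∎$$

## 6. Lower bounds and proof of Corollary 2

Parts (b) and (c) of the next lemma adapt the learning curve bounds of Micchelli and Wahba [16] and Opper and Vivarelli [17] to barycentres.

**Lemma 8.** The following hold for every design.

(a) $\operatorname{tr}C^I\ge\operatorname{tr}C^{II}\ge\|\operatorname{avg}_kC_k^{1/2}\|_{HS}^2$.

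(b) Let $F$ be spanned by $q$ eigenfunctions whose eigenvalues are at least $\mu_F$. Let $q_k\ge q-n$ be the dimension of the subspace of $F$ that vanishes on block $k$. Then $\operatorname{tr}C^{II}\ge\mu_F(\operatorname{avg}_kq_k)^2/q$.

(c) If $|\psi_j|\le C_\psi$ for all $j$, then $\operatorname{tr}C^{II}\ge\lambda D/C_\psi^2$.

*Proof.* (a) We use the multimarginal argument of Agueh and Carlier [15]. For any coupling of $U_k\sim P_k$ with average $\bar U$, and any square-integrable $Z$,
$$\operatorname{avg}_kE\|Z-U_k\|^2=E\|Z-\bar U\|^2+\operatorname{tr}C^I-E\|\bar U\|^2 .$$
Take $Z\sim\mathcal N(0,C^{II})$, optimally coupled with each $U_k$. This minimises the left side over all choices of $Z$ and of the coupling. So $Z=\bar U$, and the minimum is $\operatorname{tr}C^I-\operatorname{tr}C^{II}\ge0$. It follows that $\operatorname{tr}C^{II}\ge E\|\bar U\|^2$ for every coupling. Apply all the $C_k^{1/2}$ to one white noise to obtain (a).

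For (b) and (c) we use the variational formula
$$\langle h,C_kh\rangle=\sup_{g\in\mathcal H}\big\{2\langle h,g\rangle-\|g\|_{\mathcal H}^2-\|g\|_n^2/\lambda\big\}.$$

(b) Restricting $g$ to the subspace in the statement gives $C_k\succeq\mu_FQ_k$, where $Q_k$ is the orthogonal projection on it. The square root is operator monotone, so $C_k^{1/2}\succeq\sqrt{\mu_F}Q_k$. Now use (a) and $\|\operatorname{avg}_kQ_k\|_{HS}^2\ge(\operatorname{avg}_kq_k)^2/q$.

(c) Restricting $g$ to multiples of $\psi_j$ gives $C_k\succeq\lambda\nu_jC_\psi^{-2}\psi_j\otimes\psi_j$. Hence $\langle\psi_j,C_k^{1/2}\psi_j\rangle\ge\sqrt{\lambda\nu_j}/C_\psi$, and (a) applies. ∎

We also need a lower bound for the bias. Let
$$Sg=V^{1/2}M^{-1}\frac1n\sum_ig(X_i)z_i$$
be the noiseless local estimator. Then $E\bar f=(ES)f_0$ and $ST=T-C$. Consequently
$$c_j:=\langle\psi_j,(I-ES)\psi_j\rangle=\lambda\langle\psi_j,E(\hat T+\lambda)^{-1}\psi_j\rangle .$$
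Since $\hat T$ has rank at most $n$,
$$\sum_{j\le2n}(1-c_j)\le E\operatorname{tr}\hat T(\hat T+\lambda)^{-1}\le n.$$
So $c_j\ge1/2$ for some $j\le2n$. Jensen's inequality also gives $c_j\ge1-\nu_j$ for all $j$, and under (P) this is bounded below at $j=\lceil J\rceil$. Taking $f_0=Bj^{-\beta/d}\psi_j$ for these two indices shows that, under (P),
$$\sup_{f_0\in\Theta}\|E\bar f-f_0\|^2\gtrsim\min(n,J)^{-2\beta/d}.\tag{13}$$

**Proof of Corollary 2.**

*Family (P).* Here $D\asymp\operatorname{tr}V^2\asymp J$ and $\Gamma(\rho\lambda)\lesssim\rho^{-\kappa}J$. Since $t/(\mu+t)\le(t/\mu)^{\beta/(2\beta+d)}$,
$$\sup_{f_0\in\Theta}\|t(T+t)^{-1}f_0\|^2\lesssim t^{2\beta/(2\beta+d)}.\tag{14}$$
If $n\gtrsim J$, then (H) holds with a sufficiently large constant $\rho$, and (2) gives the rate. The converse is (13).

*Family (T).* For small $t$, both $D(t)$ and $\#\{j:\mu_j\ge t\}$ have order $t^{-\kappa}\ln^{d-1}(1/t)$. This is the standard hyperbolic cross count; see [1, Lemma A.5]. Hence $D\asymp J\ln^{d-1}N$ and $\Gamma(\rho\lambda)\lesssim\rho^{-\kappa}D$.

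From $j_1\cdots j_d\le|j|^d$ we get $1-\nu_j\le\min(1,\lambda/\mu_j)\lesssim|j|^\beta J^{-\beta/d}$. So $\|b\|^2\lesssim\lambda J$ on $\Theta$, and sufficiency follows as before.

Conversely, suppose that $n=o(D)$ along a subsequence. For a fixed $A\ge1$, apply Lemma 8(b) to the eigenvalues that are at least $A\lambda$. For large $N$ there are $q\gtrsim A^{-\kappa}D$ of them, and $q\ge2n$. Thus $\operatorname{tr}C_\Pi\gtrsim A^{1-\kappa}\lambda D$, with a constant independent of $A$. Since $A$ is arbitrary, $\mathcal E_m/(\lambda D)\to\infty$ along the subsequence.

*Family (E).* Here $D\asymp J$ by [1, Lemma A.6], and $\operatorname{tr}T\lesssim J$. For $t\ge\lambda$ we have $D(t)\le\min(D,\operatorname{tr}T/t)$, so $\Gamma(\lambda)\lesssim J\ln N$.

If $|j|_1\le J^{1/d}/2$, then $\mu_j\gtrsim\lambda^{1/2}$, and so $1-\nu_j\lesssim\lambda^{1/2}\le J^{-\beta/d}$. For all other $j$ we have $|j|^\beta J^{-\beta/d}\gtrsim1$. Thus again $\|b\|^2\lesssim\lambda J$, and (2) with $\rho=1$ gives sufficiency.

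For the converse we use a coupon collector argument, as in [18]. Take the tensor Walsh–Paley basis and uniform design on $[0,1]^d$. Let $p$ be the largest power of two with $dp\le J^{1/d}/2$. The $q=p^d\asymp J$ basis functions with $j\in\{1,\dots,p\}^d$ span the functions that are constant on $q$ dyadic cubes. Their eigenvalues are $\gtrsim\lambda^{1/2}$.

In Lemma 8(b), $q_k$ is now the number of cubes missed by block $k$, so $Eq_k=q(1-1/q)^n\ge qe^{-2n/q}$. If $n\le(q/16)\ln(1/\lambda)$, Jensen's inequality gives
$$E\operatorname{tr}C_\Pi\gtrsim\lambda^{1/2}qe^{-4n/q}\gtrsim\lambda^{3/4}J.\qquad∎$$

## 7. Proofs of the coverage results

**Proof of Theorem 3.** Take $\rho=1$, so that $\eta\to0$ and $\theta\to0$. Under $P^\circ$, the variable $\|U\|^2/(\lambda D)$ has mean one and variance at most $2/D\to0$. By (12), the centred version of $\Pi$ is within Wasserstein distance $o_P(\sqrt{\lambda D})$ of $P^\circ$. Hence $r^2/(\lambda D)\to1$ in probability.

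Write $f^\circ-f_0=w-b$. Given the design, $w\sim\mathcal N(0,\lambda V^{1/2}\hat V_*V^{1/2})$, where $\hat V_*=\operatorname{avg}_k\hat V_k$. Using $E\|z_i\|^4\le LD$ and $L\le N$, we get
$$E\langle b,w\rangle^2\le\lambda\|b\|^2,\qquad\operatorname{Var}\|w\|^2\le2\lambda^2\Big(D+\frac{LD}N\Big)+\lambda^2\frac{LD}N\le5\lambda^2D .$$
Both are $o((\mathcal R+\lambda D)^2)$. Therefore $\|f^\circ-f_0\|^2=\mathcal R+o_P(\mathcal R+\lambda D)$. By (1), we may replace $f^\circ$ by $\bar f$.

Under (P), $D-\operatorname{tr}V^2=\sum_j\nu_j(1-\nu_j)\gtrsim D$. Also, the factors $(J/j)^{2\beta/d}(1-\nu_j)^2$ are uniformly bounded and tend to zero for each $j$. Dominated convergence gives $\|b\|^2=o(\lambda J)$ for fixed $f_0\in\Theta$. Hence $\limsup\mathcal R/(\lambda D)<1$. ∎

The remaining proofs use a standard small ball bound. If $U$ is Gaussian in a Hilbert space, with any mean and with covariance of trace $\tau>0$, then
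$$\Pr(\|U\|^2\le u\tau)\le\sqrt{eu}\qquad(u>0).\tag{15}$$
Indeed, $Ee^{-s\|U\|^2}\le(1+2s\tau)^{-1/2}$, and Markov's inequality with $s=1/(2u\tau)$ gives (15).

**Proof of Theorem 4.** Put $\epsilon^2=\min(n,J)^{-2\beta/d}$. The lower bound on the risk is (13).

We may take the real trigonometric basis, for which $C_\psi=\sqrt2$. Lemma 8(b), applied to the first $2n$ eigenfunctions, and Lemma 8(c) give $\operatorname{tr}C_\Pi\gtrsim\epsilon^2$ for every design. By (15),
$$r^2\ge(1-\gamma)^2\operatorname{tr}C_\Pi/e\gtrsim\epsilon^2.$$
Coverage therefore follows from Markov's inequality once we show $\mathcal E_m\lesssim\epsilon^2$.

For $n\ge C_0J$ with $C_0$ large, this is (2). Suppose that $n<C_0J$. Take $t=\rho\lambda=C_1n^{-1-2\beta/d}$, with $C_1$ so large that $\rho\ge1$ and
$$\eta=\Gamma(t)/n\le\min\{1/100,\ \beta/(21d)\}.$$
Let $g=t(T+t)^{-1}f_0$. By (14), $\|g\|^2\lesssim n^{-2\beta/d}$. Since $\lambda(\hat T+\lambda)^{-1}\preceq t(\hat T+t)^{-1}$, Lemma 6 gives
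$$EC\preceq2tT(T+t)^{-1}.\tag{16}$$
We bound each contribution to $\mathcal E_m$.

*Spread and noise.* By Lemma 8(a) and (16), $E\operatorname{tr}C_\Pi\le E\operatorname{tr}C\le2tD(t)\lesssim n^{-2\beta/d}$. The noise contributes $\lambda E\operatorname{tr}(VM^{-1}\hat VM^{-1})\le E\operatorname{tr}C$ to the risk of $\bar f$.

*Bias.* The operators $T$ and $EC$ commute with translations, so both are Fourier multipliers. The identity $(I-ES)T=EC$ and (16) then give $\|(I-ES)f_0\|\le2\|g\|$.

*Design variance.* Since $f_0=Tg/t+g$, we have $Sf_0-Tg/t=Sg-Cg/t$. Lemma 7 and $\|C\|\le\lambda\|M^{-1}\|$ give
$$E\|Cg/t\|^2\le8n^{42\eta}\|g\|^2.$$
By (10), $\|Sg\|^2\le\|M^{-1}\|\,\|g\|_n^2$. Splitting the block as in Section 5 gives $E\|Sg\|^2\le9\rho n^{21\eta}\|g\|^2$.

The variance of $\operatorname{avg}_kS_kf_0$ is therefore at most $34(\rho/m)n^{42\eta}\|g\|^2$. This is $\lesssim\|g\|^2$, because $\rho/m=nt/\sigma^2\asymp n^{-2\beta/d}$ and $42\eta\le2\beta/d$. ∎

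## 8. Proof of Theorem 5

Take $\rho=1$. Under (P), the quantities $L$, $D$, $\Gamma(\lambda)$ and $\operatorname{tr}V^2$ all have order $J$. So $\eta\asymp\theta\asymp J/n\to0$, condition (H) holds, and $\mathcal R\asymp\lambda J$.

Let $M_*=\operatorname{avg}_kM_k$. By (5) and $n/(J\ln J)\to\infty$,
$$\|M_1-I\|+\|M_*-I\|=o_P(1).\tag{17}$$
Applying (7) to the blocks and to the full sample gives
$$\bar f-f^*=V^{1/2}\operatorname{avg}_k(M_k^{-1}-M_*^{-1})(\xi_k+\zeta_k).\tag{18}$$

**Part 1.** The upper bound follows from (3). Given the design, (18) is Gaussian, and its covariance has trace $\lambda\operatorname{avg}_k\tau_k$, where
$$\tau_k=\|V^{1/2}M_*^{-1}\Delta_kM_k^{-1}\hat V_k^{1/2}\|_{HS}^2,\qquad\Delta_k=M_k-M_* .$$
By (17) and the inequality $\|\hat V_1^{1/2}-V^{1/2}\|\le\|\hat V_1-V\|^{1/2}$, both $V^{1/2}M_*^{-1}$ and $M_1^{-1}\hat V_1^{1/2}$ are within $o_P(1)$ of $V^{1/2}$ in operator norm. Also $E\|\Delta_1\|_{HS}^2\le LD/n$. Hence
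$$\sqrt{\tau_1}=\sqrt Q+o_P(J/\sqrt n),\qquad Q=\|V^{1/2}\Delta_1V^{1/2}\|_{HS}^2 .$$

Put $y_i=V^{1/2}z_i$ and $A_i=y_i\otimes y_i-V^2$. The $A_i$ are i.i.d. and centred, and $Q=\|\sum_{i\le N}\alpha_iA_i\|_{HS}^2$. Here $\alpha_i=1/n-1/N$ on the first block and $\alpha_i=-1/N$ elsewhere. Thus $|\alpha_i|\le1/n$ and, since $m\ge2$, $\sum_i\alpha_i^2=1/n-1/N\asymp1/n$. Moreover $\|A_i\|_{HS}\le2L$, and
$$E\|A_1\|_{HS}^2\ge(\operatorname{tr}V^2)^2-\operatorname{tr}V^4\gtrsim J^2,$$
$$E\langle A_1,A_2\rangle_{HS}^2\le E\langle y_1,y_2\rangle^4\le L^2\operatorname{tr}V^4\lesssim J^3 .$$
It follows that $EQ\gtrsim J^2/n$ and
$$\operatorname{Var}Q=\sum_i\alpha_i^4\operatorname{Var}\|A_1\|_{HS}^2+2\sum_{i\ne l}\alpha_i^2\alpha_l^2\,E\langle A_1,A_2\rangle_{HS}^2\lesssim\frac{J^4}{n^3}+\frac{J^3}{n^2}=o((EQ)^2).$$

So $\Pr(\tau_1<cJ^2/n)\to0$ for some $c>0$. By exchangeability, the expected proportion of blocks with $\tau_k<cJ^2/n$ tends to zero. Hence $\operatorname{avg}_k\tau_k\ge cJ^2/(2n)$ with probability tending to one. By (15), for every $u>0$,
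$$\limsup\Pr\big(\|\bar f-f^*\|^2\le u\lambda J^2/n\big)\le C\sqrt u .\tag{19}$$

**Part 3, and necessity in part 2.** Project both posteriors on the direction $\bar f-f^*$, and standardise so that $\Pi^*$ becomes $\mathcal N(0,1)$. Then $\Pi$ becomes $\mathcal N(x,s^2)$ for some $s$, with
$$x^2\ge\frac{\|\bar f-f^*\|^2}{\lambda\|M_*^{-1}\|}.$$
The event $[x,\infty)$ shows that the total variation distance is at least $\Phi(x)-1/2$, where $\Phi$ is the standard normal distribution function.

For $0<R<x$ and any $s$, the law $\mathcal N(x,s^2)$ gives $[-R,R]$ mass at most $R/(x-R)$. So the distance tends to one as $x\to\infty$, uniformly in $s$. Both claims now follow from (17) and (19).

**Sufficiency in part 2.** Define
$$A=\sqrt\lambda V^{1/2}M_*^{-1/2},\qquad W=M_*^{1/2}(\operatorname{avg}_kM_k^{-1})M_*^{1/2}-I,$$
$$h=\lambda^{-1/2}M_*^{1/2}\operatorname{avg}_k(M_k^{-1}-M_*^{-1})(\xi_k+\zeta_k).$$
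Then $\Pi^*=\mathcal N(f^*,AA^*)$ and $\Pi^I=\mathcal N(f^*+Ah,A(I+W)A^*)$. Expanding the product shows that
$$W=\operatorname{avg}_kM_*^{1/2}(M_k^{-1}-M_*^{-1})M_k(M_k^{-1}-M_*^{-1})M_*^{1/2}\succeq0.\tag{20}$$

The operator $W$ is trace class. In its eigenbasis, with eigenvalues $w_j$, the two posteriors are images of $\bigotimes_j\mathcal N(0,1)$ and $\bigotimes_j\mathcal N(h_j,1+w_j)$ under one map. Hence
$$2\,\mathrm{KL}(\Pi^I\|\Pi^*)\le\|h\|^2+\operatorname{tr}W .$$
Independence of the blocks, $EM_l=I$ and (4) give
$$E\operatorname{tr}W=\frac1{m^2}\sum_{k\ne l}E\operatorname{tr}(M_lM_k^{-1}-I)\le\operatorname{tr}(EM^{-1}-I)\le\theta D\lesssim J^2/n .$$

By (20) and $\hat V_k\preceq M_k$, the covariance of $h$ given the design is at most $W$. Its conditional mean is
$$\lambda^{-1/2}M_*^{1/2}\big(\operatorname{avg}_kM_k^{-1}\xi_k-M_*^{-1}\operatorname{avg}_k\xi_k\big).$$
Apply (11) once with $m$ blocks and once with a single block, and use (17). The squared norm of this mean is $O_P(\eta\|b\|^2/\lambda)=O_P(J^2/n)$.

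Thus $\mathrm{KL}(\Pi^I\|\Pi^*)=O_P(mJ^2/N)$, and Pinsker's inequality completes the proof. ∎

We do not know whether Theorem 4 holds without translation invariance, or whether the sufficiency in Theorem 5(2) holds for Method II.
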